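\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\mchi}{\mathsf{m}\chi}
\newcommand{\achi}{\mathsf{a}\chi}
\newcommand{\dchi}{\mathsf{d}\chi}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\wX}{\w^{\uparrow X}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sI}{\mathsf I}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\bv}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\title{On characters of points and homeomorphisms of Higson coronas}
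\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E17, 03E35, 06E05, 54A25, 54D40, 54E35}
\keywords{Higson corona, character of a point, dominating number, $\sigma$-centered forcing}

\begin{document}

\begin{abstract}
We calculate the character of every point in the Higson corona of an unbounded metric space. This refines the formula of Banakh, Chervak and Zdomskyy for the minimal character. For spaces of finite asymptotic dimension the answer involves only $\mathfrak d$ and characters of ultrafilters. We also construct a $\sigma$-centered poset which makes the coronas of all unbounded separable metric spaces of asymptotic dimension zero homeomorphic to $\w^*$. So this statement, which Protasov derived from CH, is consistent with an arbitrarily large continuum. In particular, the Cantor macro-cube and the Baire macro-space can have homeomorphic coronas when CH fails, which solves a problem of Banakh, Chervak and Zdomskyy.
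\end{abstract}
\maketitle

\section{Introduction}

This paper is devoted to two related questions on Higson coronas. What is the character of a given point? Under which set-theoretic assumptions can the corona tell apart spaces of asymptotic dimension zero? We mostly use the notation of \cite{BCZ}.

Let $(X,d)$ be an unbounded metric space and let $B_\e(x)$ denote the closed $\e$-ball around $x\in X$. The ultrafilters on $X$ that contain no bounded set form a compact subspace $X^\sharp$ of the Stone-\v Cech compactification of the discrete set $X$. A real function $f$ on $X$ is {\em slowly oscillating} if for each $\delta<\infty$ the diameter of $f(B_\delta(x))$ tends to zero as $x$ tends to infinity. The {\em corona} $\check X$ is obtained from $X^\sharp$ by identifying two ultrafilters whenever every bounded slowly oscillating function has the same limit along them, see \cite{Prot05}. The image of $p\in X^\sharp$ in $\check X$ is denoted by $\check p$. For proper spaces $\check X$ is the usual Higson corona \cite{Roe}. Coarsely equivalent spaces have homeomorphic coronas.

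A metric space has {\em asymptotic dimension} $\le m$ if for every $k$ it is covered by the union of $m+1$ uniformly bounded families, each consisting of sets at mutual distance $>k$, see \cite{BD}. In dimension zero the following was proved in \cite{Prot11}.

\begin{theorem}[Protasov]\label{t:Prot}
CH implies that all unbounded separable metric spaces of asymptotic dimension zero have coronas homeomorphic to $\w^*=\beta\w\setminus\w$.
\end{theorem}

Banakh, Chervak and Zdomskyy \cite{BCZ} showed that the conclusion is not provable in ZFC. To do so they found the least value $\mchi(\check X)$ of the character $\chi(\check p,\check X)$ of a point of the corona. For a filter $\mathcal F$ let $\chi(\mathcal F)$ be the least size of a base of $\mathcal F$. As usual \cite{Blass}, $\mathfrak u$ is the least value of $\chi(\U)$ for $\U\in\w^*$, and $\mathfrak d$ is the least size of a dominating family in $\w^\w$. The space $X$ {\em has asymptotically isolated balls} if for some $\e<\infty$ and every $\delta<\infty$ the inclusion $B_\delta(x)\subset B_\e(x)$ holds for some $x\in X$.

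\begin{theorem}[Banakh, Chervak, Zdomskyy]\label{t:BCZ}
If an unbounded metric space $X$ has asymptotically isolated balls, then $\mchi(\check X)=\mathfrak u$. If it does not, then $\mchi(\check X)=\max\{\mathfrak u,\mathfrak d\}$.
\end{theorem}

For an individual point, Theorem 4.5 of \cite{BCZ} gives upper and lower bounds. To state an exact formula we need some definitions. Let $\wX$ be the set of functions $f:X\to\w$ that are bounded on bounded sets and tend to infinity at infinity. For $f\in\wX$ put $B(x,f)=B_{f(x)}(x)$ and $B(P,f)=\bigcup_{x\in P}B(x,f)$. We use the same notation for constant radii. Let $p\in X^\sharp$.
\begin{itemize}
\item The ultrafilter $p$ is {\em asymptotically isolated} if there are $P\in p$, $f\in\wX$ and $\e<\infty$ such that $B(x,f)\subset B_\e(x)$ for all $x\in P$.
\item The {\em asymptotic character} $\achi(p)$ is the least size of a family $\mathcal P\subset p$ such that each set $B(P,f)$ with $P\in p$ and $f\in\wX$ contains a member of $\mathcal P$.
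\item A map $\phi$ from a set $P\subset X$ to an arbitrary set is {\em macro-locally constant} if for some $f\in\wX$ it is constant on $P\cap B(x,f)$ for every $x\in P$. The {\em discrete character} $\dchi(p)$ is the supremum of the characters $\chi(\phi(p))$ of the images of $p$ under macro-locally constant maps with domains in $p$.
\end{itemize}

Our first main result is a pointwise form of Theorem~\ref{t:BCZ}.

\begin{theorem}\label{t:char}
For every unbounded metric space $X$ and every $p\in X^\sharp$ we have $\mathfrak u\le\dchi(p)\le\achi(p)\le\chi(p)$ and
$$\chi(\check p,\check X)=\begin{cases}
\achi(p)&\mbox{if $p$ is asymptotically isolated},\\
\max\{\achi(p),\mathfrak d\}&\mbox{otherwise}.
\end{cases}$$
If $p$ is asymptotically isolated or contains a set of finite asymptotic dimension, then the formula also holds with $\dchi(p)$ in place of $\achi(p)$.
\end{theorem}

We prove it, and deduce Theorem~\ref{t:BCZ} from it, in Section~\ref{s:pf-char}. Example~\ref{ex} shows in ZFC that the last assertion does not extend to all ultrafilters.

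Now we turn to the second question. The {\em Baire macro-space} $\w^{<\IN}$ is the set of eventually zero sequences in $\w^\IN$, where the distance between distinct sequences $x,y$ is $\max\{2^n:x_n\ne y_n\}$. The $0$-$1$ sequences form the {\em Cantor macro-cube} $2^{<\IN}$. Theorem~\ref{t:BCZ} was used in \cite{BCZ} to prove that under $\mathfrak u<\mathfrak d$ the corona determines $2^{<\IN}$, up to coarse equivalence, among metric spaces of bounded geometry. Later Vignati \cite{Vig} proved that under $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$ any two uniformly locally finite metric spaces with homeomorphic coronas are coarsely equivalent.

These results leave open whether the conclusion of Theorem~\ref{t:Prot} is equivalent to CH, as Parovi\v cenko's characterization of $\w^*$ is \cite{vDvM}. In particular, Problem 1.4 of \cite{BCZ} asks whether $2^{<\IN}$ and $\w^{<\IN}$ can have homeomorphic coronas when CH fails. Our second main result settles both questions.

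\begin{theorem}\label{t:force}
There is a $\sigma$-centered poset forcing that $\mathfrak u=\mathfrak d=\w_1$ and that every unbounded separable metric space of asymptotic dimension zero has corona homeomorphic to $\w^*$.
\end{theorem}

Nothing is assumed about the ground model, and $\sigma$-centered forcing preserves cardinals and the value of $\mathfrak c$. So the conclusion of Theorem~\ref{t:Prot} puts no restriction on the size of the continuum. Also, the assumption $\mathfrak u<\mathfrak d$ in the characterization of $2^{<\IN}$ cannot be weakened to $\mathfrak u<\mathfrak c$, since in our model $2^{<\IN}$ and $\{n^2:n\in\w\}$ have the same corona.

\begin{corollary}\label{c:ind}
The existence of a homeomorphism between the coronas of $2^{<\IN}$ and $\w^{<\IN}$ is independent of $\mathrm{ZFC}+\neg\mathrm{CH}$.
\end{corollary}

Theorem~\ref{t:force} and its corollary are proved in Section~\ref{s:pf-force} by a back-and-forth construction whose steps are forced. The idea of forcing embeddings into $\mathcal P(\w)/\mathrm{fin}$ and similar structures by finitely many promises is old, see Laver \cite{Laver} and Baumgartner, Frankiewicz and Zbierski \cite{BFZ}. The main point here is that the inverse of the generic embedding can be generically extended in its turn.

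Back-and-forth arguments without CH are also known in the $\aleph_2$-Cohen model, by work of Shelah and Stepr\=ans \cite{SS} and of Dow and Hart \cite{DH02}. That model satisfies $\mathfrak u=\mathfrak d=\mathfrak c$, so Theorem~\ref{t:BCZ} distinguishes no coronas there. Nevertheless the conclusion of Theorem~\ref{t:Prot} fails in it, as we show in Section~\ref{s:pf-cohen}.

\begin{theorem}\label{t:cohen}
After adding $\aleph_2$ Cohen reals to a model of CH, an unbounded metric space of bounded geometry is coarsely equivalent to $2^{<\IN}$ if and only if its corona is homeomorphic to that of $2^{<\IN}$.
\end{theorem}

Our construction has length $\w_1$ and adds dominating reals, so it does not answer the following question.

\begin{problem}
Is it consistent with $\mathfrak d>\w_1$ that the corona of $2^{<\IN}$ is homeomorphic to $\w^*$?
\end{problem}

\section{Preliminaries}

In this section and the next, $X$ is an unbounded metric space, and $\|x\|$ is the distance from $x$ to a fixed base point.

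Sets $P,Q\subset X$ are {\em asymptotically disjoint} if $B(P,\e)\cap B(Q,\e)$ is bounded for every $\e<\infty$. A set is {\em asymptotically isolated} if it is asymptotically disjoint from its complement. An {\em $\e$-chain} is a finite sequence with consecutive distances $\le\e$, and the classes of points joined by $\e$-chains are the {\em $\e$-components}. For $A\subset X$ put $\check A=\{\check p:A\in p\in X^\sharp\}$.

We shall use four known facts. The first is Lemma 4.2 of \cite{Prot03} (see also \cite[Lemma 2.4]{BCZ}). The others are Lemma 2.5, Theorem 3.1 and Lemma 4.4 of \cite{BCZ}.

\begin{lemma}\label{l:known}
\begin{enumerate}
\item For $p,q\in X^\sharp$ we have $\check p\ne\check q$ if and only if some $P\in p$ and $Q\in q$ are asymptotically disjoint.
\item The clopen subsets of $\check X$ are exactly the sets $\check A$ with $A$ asymptotically isolated.
\item The corona $\check X$ is zero-dimensional if and only if $X$ has asymptotic dimension zero, if and only if for each $\e$ the $\e$-components of $X$ are uniformly bounded.
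\item If $X$ has asymptotically isolated balls, then $\check X$ contains a clopen copy of $\w^*$.
\end{enumerate}
\end{lemma}

Let $\sP(X)$ be the Boolean algebra of all subsets of $X$ modulo the bounded ones, and let $[A]$ be the class of a set $A$. The classes of asymptotically isolated sets form a subalgebra $\sI(X)$. By (1), for such a set $A$ we have $\check p\in\check A$ if and only if $A\in p$. Hence by (2) the algebra $\sI(X)$ is isomorphic to the algebra of clopen subsets of $\check X$.

If $X$ has asymptotic dimension zero, then $\check X$ is the Stone space of $\sI(X)$. In this case the least $k\in\w$ such that $x$ and $y$ are joined by a $k$-chain defines an integer-valued ultrametric on $X$, which is coarsely equivalent to $d$ by (3).

Next we list some elementary properties of $\wX$. The first one is Lemma 2.1 of \cite{BCZ}.

\begin{lemma}\label{l:fun}
\begin{enumerate}
\item There is a family $\mathcal D\subset\wX$ of size $\le\mathfrak d$ such that every $f\in\wX$ has a minorant in $\mathcal D$.
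\item Given fewer than $\mathfrak d$ sequences $(x^\alpha_n)_{n\in\w}$ in $X$, there is $f\in\wX$ such that for each $\alpha$ we have $f(x_n^\alpha)\le n$ for some $n$.
\item For each $f\in\wX$ there is $g\in\wX$ with $B(B(x,g),g)\subset B(x,f)$ for all $x\in X$.
\item Let $P\subset X$ and $x\in W_x\subset X$ for $x\in P$. If for each $\delta<\infty$ the set $\{x\in P:B_\delta(x)\not\subset W_x\}$ is bounded, then there is $f\in\wX$ with $B(x,f)\subset W_x$ for all $x\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a strictly increasing $t\in\w^\w$ define $f_t\in\wX$ by $f_t(x)=\min\{n:\|x\|\le t(n)\}$. If $t(n)\ge\sup\{\|x\|:f(x)\le n\}$ for all $n$, then $f_t\le f$. This gives (1). For (2) take $f=f_t$, where $t$ is not dominated by any of the functions $n\mapsto\lceil\|x_n^\alpha\|\rceil$.

For (3) let $g(x)$ be the integer part of
$$\tfrac12\min\big(\{\|x\|\}\cup\{f(y):\|y\|\ge\tfrac12\|x\|\}\big).$$
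If $y\in B(x,g)$, then $\|x\|\ge\frac12\|y\|$, so both $g(x)$ and $g(y)$ are at most $\frac12f(x)$.

For (4) let $f(x)$, for $x\in P$, be the largest integer $k\le\|x\|$ with $B_k(x)\subset W_x$, and put $f(x)=\lfloor\|x\|\rfloor$ elsewhere.
\end{proof}

For $p\in X^\sharp$ consider the filter $\N_p=\bigcap\{q\in X^\sharp:\check q=\check p\}$. The next lemma is a version of the description of neighborhoods in \cite[Lemma 2.3]{BCZ}.

\begin{lemma}\label{l:filter}
For $p\in X^\sharp$ and $W\subset X$ the following are equivalent:
\begin{enumerate}
\item $W\in\N_p$;
\item $X\setminus W$ is asymptotically disjoint from some $P\in p$;
\item $B(P,f)\subset W$ for some $P\in p$ and $f\in\wX$.
\end{enumerate}
Every ultrafilter $q\supset\N_p$ lies in $X^\sharp$ and satisfies $\N_q=\N_p$. Moreover,
$$\chi(\check p,\check X)\le\chi(\N_p)\le\aleph_0\cdot\chi(\check p,\check X).$$
\end{lemma}

\begin{proof}
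Assume (1). By Lemma~\ref{l:known}(1), each $q\in X^\sharp$ containing $X\setminus W$ has a member $Q_q$ asymptotically disjoint from some $P_q\in p$. By compactness, finitely many sets $Q_q$ cover $X\setminus W$ up to a bounded set. The intersection of the corresponding sets $P_q$ witnesses (2). Conversely, (2) implies (1) by Lemma~\ref{l:known}(1). Clearly (3) implies (2), and (2) implies (3) by Lemma~\ref{l:fun}(4) applied to $P\cap W$.

The fiber $\Phi=\{q\in X^\sharp:\check q=\check p\}$ is compact, so it consists of all ultrafilters extending $\N_p$. The quotient map $X^\sharp\to\check X$ is closed, so $\chi(\check p,\check X)$ is the character of $\Phi$ in $X^\sharp$. The sets $\{q\in X^\sharp:W\in q\}$, $W\in\N_p$, form a neighborhood base of $\Phi$, and inclusion between them means inclusion modulo a bounded set. Since the ideal of bounded sets is countably generated, the inequalities follow.
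\end{proof}

\section{Bounds on the character of a point}

Fix an ultrafilter $p\in X^\sharp$ and a family $\mathcal D$ as in Lemma~\ref{l:fun}(1). The first lemma extends Lemmas 4.1 and 4.2 of \cite{BCZ}.

\begin{lemma}\label{l:bounds}
$\mathfrak u\le\dchi(p)\le\achi(p)\le\chi(\N_p)=\chi(\check p,\check X)\le\max\{\achi(p),\mathfrak d\}$.
\end{lemma}

\begin{proof}
Let $\psi(x)=\lfloor\sqrt{\|x\|}\rfloor$ and choose $P\in p$ on which $\psi$ has constant parity. If $x,y\in P$ and $\psi(x)\ne\psi(y)$, then $d(x,y)>\psi(x)$. So $\psi|P$ is macro-locally constant. As $\psi(p)\in\w^*$, we get $\mathfrak u\le\dchi(p)$.

Let $\mathcal P\subset p$ be a family of size $\achi(p)$ as in the definition of this cardinal. Suppose that $f\in\wX$ witnesses that a map $\phi$ with domain $P\in p$ is macro-locally constant. For $A\in\phi(p)$ there is $Q\in\mathcal P$ with $Q\subset B(\phi^{-1}(A),f)$, and then $\phi(Q\cap P)\subset A$. Thus the sets $\phi(Q\cap P)$ form a base of $\phi(p)$, and $\dchi(p)\le\achi(p)$.

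By Lemma~\ref{l:filter}, any base of $\N_p$ can serve as $\mathcal P$, so $\achi(p)\le\chi(\N_p)$. In particular $\chi(\N_p)$ is uncountable and hence equals $\chi(\check p,\check X)$.

Finally, given $P\in p$ and $f\in\wX$, take $g$ from Lemma~\ref{l:fun}(3). We may assume that $g\in\mathcal D$. Some $Q\in\mathcal P$ lies in $B(P,g)$, and then $B(Q,g)\subset B(P,f)$. So $\{B(Q,g):Q\in\mathcal P,\ g\in\mathcal D\}$ is a base of $\N_p$.
\end{proof}

\begin{lemma}\label{l:iso}
If $p$ is asymptotically isolated, then $\chi(\N_p)\le\dchi(p)$.
\end{lemma}

\begin{proof}
Let $B(x,f_0)\subset B_\e(x)$ for all $x\in P_0\in p$, where $f_0\in\wX$. Removing a bounded set, we may assume that $f_0\ge2\e$ on $P_0$. Then $d(x,y)\le\e$ is an equivalence relation on $P_0$, and $f_0$ witnesses that its quotient map $\phi$ is macro-locally constant. Let $\mathcal B$ be a base of $\phi(p)$ of size $\le\dchi(p)$.

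Given $P\in p$ and $f\in\wX$, put $P'=\{x\in P\cap P_0:f(x)\ge2\e\}\in p$ and choose $A\in\mathcal B$ with $A\subset\phi(P')$. Then
$$B(\phi^{-1}(A),f_0)\subset B(\phi^{-1}(A),\e)\subset B(P',2\e)\subset B(P,f).$$
So the sets $B(\phi^{-1}(A),f_0)$, $A\in\mathcal B$, form a base of $\N_p$.
\end{proof}

\begin{lemma}\label{l:small}
If $\chi(\N_p)<\mathfrak d$, then $p$ is asymptotically isolated.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be a base of $\N_p$ of size $<\mathfrak d$. Each $W\in\mathcal W$ contains balls $B_n(x_n^W)$ of all radii $n\in\w$. By Lemma~\ref{l:fun}(2), there is $f\in\wX$ such that each $W\in\mathcal W$ contains a ball of the form $B(x,f)$. Let $S\subset X$ be a maximal set such that
$$d(s,s')>\min\{f(s),f(s')\}\quad\mbox{for all distinct $s,s'\in S$}.$$
By maximality $S$ meets every ball $B(x,f)$, and hence every member of $\N_p$. So some ultrafilter $q$ contains $\N_p\cup\{S\}$, and $\N_q=\N_p$.

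We claim that $B(S,m)\in\N_p$ for some $m\in\w$. Otherwise each $W\in\mathcal W$ contains points $y_n^W$, $n\in\w$, with $d(y^W_n,S)>n$. By Lemma~\ref{l:fun}(2), there is $g\in\wX$ such that $T=\{y\in X:d(y,S)>g(y)\}$ meets every $W\in\mathcal W$. But $T$ is asymptotically disjoint from $S\in q$, so $X\setminus T\in\N_q=\N_p$. This is a contradiction.

Thus $B(P,f')\subset B(S,m)$ for some $P\in p$, $f'\in\wX$ and $m\in\w$. Fix $\delta<\infty$. For all $x\in P$ outside a bounded set we have $f'(x)\ge\delta$, and $f\ge2(\delta+m)$ on $B_{\delta+m}(x)$. Then the latter ball contains at most one point of $S$. Every point of $B_\delta(x)$, including $x$, is within distance $m$ of that point. Hence $B_\delta(x)\subset B_{2m}(x)$, and it remains to apply Lemma~\ref{l:fun}(4).
\end{proof}

\begin{lemma}\label{l:fd}
If some $P_0\in p$ has finite asymptotic dimension, then $\achi(p)\le\max\{\dchi(p),\mathfrak d\}$.
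\end{lemma}

\begin{proof}
Let $m$ be the asymptotic dimension of $P_0$. For each $k\ge1$ cover $P_0$ by families $\V_{k,0},\dots,\V_{k,m}$ of sets of diameter $\le D_k<\infty$, so that distinct members of one family are at distance $>k$.

Fix $f\in\mathcal D$. Choose numbers $r_k$, $k\ge1$, such that $r_{k+1}\ge r_k+k+2$ and $f(x)\ge D_k$ whenever $\|x\|\ge r_k$. Put $A_k=\{x:r_k\le\|x\|<r_{k+1}\}$. There are $i<2$ and $j\le m$ such that $p$ contains the union of the disjoint family
$$\{A_k\cap V:k\ge1,\ k\equiv i\ (\mathrm{mod}\ 2),\ V\in\V_{k,j}\}.$$
Let $\phi_f$ send each point of this union to the member of the family containing it. For $x\in A_k\cap V$ the ball $B_k(x)$ meets no other member. So $\phi_f$ is macro-locally constant, and $\phi_f(p)$ has a base $\mathcal B_f$ of size $\le\dchi(p)$. The fiber of $\phi_f$ through $x$ lies in $B(x,f)$. Consequently, for each $P\in p$ there is $A\in\mathcal B_f$ with $\phi_f^{-1}(A)\subset B(P,f)$.

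The family $\{\phi_f^{-1}(A):f\in\mathcal D,\ A\in\mathcal B_f\}$ witnesses the required inequality.
\end{proof}

Without the assumption on the dimension, the gap between the two characters can be arbitrarily large.

\begin{example}\label{ex}
For every infinite cardinal $\lambda$ there are a metric space $X$ of cardinality $\lambda$ and $p\in X^\sharp$ with $\dchi(p)=\mathfrak u$ and $\achi(p)=\chi(\check p,\check X)=2^\lambda$.
\end{example}

\begin{proof}
For $n\ge1$ make $\lambda^n$ a graph by joining $(s_1,\dots,s_n)$ with $(s_2,\dots,s_{n+1})$ for all $s_1,\dots,s_{n+1}\in\lambda$. Its path metric has diameter $\le n$. Let $X=\bigcup_{n\ge1}\lambda^n$, where points of $\lambda^n$ and $\lambda^m$, $n\ne m$, are at distance $\max\{n,m\}$.

Take $\U\in\w^*$ with $\chi(\U)=\mathfrak u$. By a theorem of Posp\'\i\v sil \cite{Pos}, there is an ultrafilter $\V$ on $\lambda$ with $\chi(\V)=2^\lambda$. Let $\V^n$ be its $n$-th Fubini power and put
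$$p=\big\{P\subset X:\{n:P\cap\lambda^n\in\V^n\}\in\U\big\}.$$

Let $\phi$ be macro-locally constant on $P\in p$. For $\U$-almost all $n$ we have $P\cap\lambda^n\in\V^n$, and $\phi$ takes equal values at adjacent points of $P\cap\lambda^n$. Fix such an $n$. For $\V^{2n}$-almost all $(s_1,\dots,s_{2n})$, every block of $n$ consecutive terms lies in $P$, and therefore $\phi(s_1,\dots,s_n)=\phi(s_{n+1},\dots,s_{2n})$. Fixing a suitable first half, we see that $\phi$ is constant on a set in $\V^n$. So $\phi(p)$ is an image of $\U$. Together with Lemma~\ref{l:bounds} this gives $\dchi(p)=\mathfrak u$.

Now let $\mathcal P\subset p$ witness the value of $\achi(p)$. For $Q\in\mathcal P$ fix $n$ with $Q\cap\lambda^n\in\V^n$. Call $s\in\lambda^k$, $k\le n$, good if $\{t\in\lambda^{n-k}:s^\frown t\in Q\}\in\V^{n-k}$; for $k=n$ this means $s\in Q$. The empty sequence is good, and for each good $s$ of length $<n$ the set $Q_s=\{\xi:s^\frown\xi\mbox{ is good}\}$ belongs to $\V$.

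We claim that the sets $Q_s$, $Q\in\mathcal P$, form a base of $\V$. Given $A\in\V$, put $P=\bigcup_{m\ge1}A^m\in p$ and let $f=m-1$ on $\lambda^m$. Along an edge the number of terms lying in $A$ changes by at most one, so each element of $B(P,f)$ has a term in $A$. Take $Q\in\mathcal P$ with $Q\subset B(P,f)$. If no $Q_s$ were contained in $A$, we could build, term by term, an element of $Q$ with no term in $A$. This proves the claim.

Hence $2^\lambda\le\lambda\cdot\achi(p)$, and so $\achi(p)=2^\lambda$. The character of $\check p$ is now given by Lemma~\ref{l:bounds}.
\end{proof}

\section{Tame isomorphisms}

In this section we introduce the property of partial isomorphisms that will be maintained in the proof of Theorem~\ref{t:force}.

We need the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{Eng} in the following form.

\begin{lemma}\label{l:HMP}
If $|I|\le\mathfrak c$ and $D_i$, $i\in I$, are nonempty countable sets, then there is a countable set $T\subset\prod_{i\in I}D_i$ that projects onto $\prod_{i\in S}D_i$ for every finite $S\subset I$.
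\end{lemma}

A poset is {\em $\sigma$-centered} if it is a countable union of sets in which any finitely many conditions have a common extension in the poset. Such posets are ccc and preserve the value of $\mathfrak c$. Finite support products of at most $\mathfrak c$ of them are $\sigma$-centered by Lemma~\ref{l:HMP}, and so are their finite support iterations of length $\le\w_1$, see \cite{Tall}. A generic extension by such a poset will be called a {\em $\sigma$-centered extension}.

By a {\em filtered set} we mean a countable set $X$ written as the union of an increasing sequence of proper subsets $X_n$. Subsets of the sets $X_n$ are called bounded, and $\sP(X)$ is defined as before. A countable unbounded metric space is filtered by the balls around its base point. In particular, $\sP(\w)=\mathcal P(\w)/\mathrm{fin}$. For models $V\subset W$ containing $X$ we regard $\sP(X)^V$ as a subalgebra of $\sP(X)^W$.

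A family $(A_e)_{e\in\sE}$ of subsets of $X$, indexed by a finite Boolean algebra $\sE$, is {\em exact at} $x$ if $\{e:x\in A_e\}$ is an ultrafilter on $\sE$. The map $e\mapsto[A_e]$ is a homomorphism if and only if the family is exact at all points outside some $X_n$.

Let $\sB,\sB'$ be Boolean algebras, $\sA$ a subalgebra of $\sB$, and $h:\sA\to\sB'$ a homomorphism. A {\em local extension} of $h$ on a finite subalgebra $\sF\subset\sB$ is a homomorphism $\sF\to\sB'$ that agrees with $h$ on $\sF\cap\sA$. We call $h$ {\em $\sigma$-extendable from $\sB$ to $\sB'$} if there is a countable family of functions $\sB\to\sB'$, called {\em witnesses}, such that on each finite subalgebra of $\sB$ one of them restricts to a local extension of $h$.

For filtered sets $X,Y$, an isomorphism $h$ between a subalgebra of $\sP(X)$ and a subalgebra of $\sP(Y)$ is {\em $(X,Y)$-tame} if $h$ is $\sigma$-extendable from $\sP(X)$ to $\sP(Y)$ and $h^{-1}$ is $\sigma$-extendable from $\sP(Y)$ to $\sP(X)$.

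\begin{lemma}\label{l:basic}
\begin{enumerate}
\item The isomorphism between the two-element subalgebras is tame.
\item Restrictions of tame isomorphisms to subalgebras are tame, and so are unions of countable chains of tame isomorphisms.
\item Let $h_i:\sA_i\to\sB_{i+1}$ be $\sigma$-extendable from $\sB_i$ to $\sB_{i+1}$ for $i=1,2$, and let $h_1(\sA_1)\subset\sA_2$. Then $h_2\circ h_1$ is $\sigma$-extendable from $\sB_1$ to $\sB_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) any two-valued homomorphism is a witness. In (2) keep the old witnesses, or take the union of the families of witnesses. In (3) take all compositions $g_2\circ g_1$ of witnesses: for a finite subalgebra $\sF\subset\sB_1$, choose $g_1$ suitable for $\sF$ and then $g_2$ suitable for $g_1(\sF)$.
\end{proof}

\begin{lemma}\label{l:pres}
Let $W$ be a $\sigma$-centered extension of $V$ and let $X$ be a filtered set in $V$. Then in $W$ the identity map of $\sP(X)^V$ is $\sigma$-extendable from $\sP(X)^W$ to $\sP(X)^V$. Consequently, tame isomorphisms of $V$ remain tame in $W$.
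\end{lemma}

\begin{proof}
In $V$, cover the nonzero elements of the Boolean completion of the poset by ultrafilters $U_j$, $j\in\w$. For a name $\dot e$ of a subset of $X$ put
$$\dot e/U_j=\{x\in X:\bv{x\in\dot e}\in U_j\}\in V.$$
In $W$, choose for each $e\in\sP(X)^W$ a name $\dot e$ for a representative of $e$. If $e\in\sP(X)^V$, let it be the canonical name of a set from $V$. Put $g_j(e)=[\dot e/U_j]$. Each $g_j$ is the identity on $\sP(X)^V$.

If $\sF\subset\sP(X)^W$ is a finite subalgebra, then for some $n$ some condition forces that $(\dot e)_{e\in\sF}$ is exact outside $X_n$. This condition lies in some $U_j$. Then $(\dot e/U_j)_{e\in\sF}$ is exact outside $X_n$, so $g_j|\sF$ is a homomorphism.

The last assertion follows from Lemma~\ref{l:basic}(3), applied in both directions.
\end{proof}

\section{Extending tame isomorphisms by forcing}

The following theorem is the core of the construction. The ground model is denoted by $V$.

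\begin{theorem}\label{t:ext}
For every $(X,Y)$-tame isomorphism $h$ there is a $\sigma$-centered poset forcing that $h$ extends to an $(X,Y)$-tame isomorphism with domain $\sP(X)^V$.
\end{theorem}

\begin{proof}
Put $\sC=\sP(X)^V$ and let $\sA\subset\sC$ be the domain of $h$. For each $a\in\sA$ fix a set $\ell(a)\subset Y$ representing $h(a)$.

We view a set $z\subset\sC\times Y$ as the family of its sections $z_u=\{y:(u,y)\in z\}$, $u\in\sC$. For a finite subalgebra $\sF\subset\sC$, call $z$ {\em $\sF$-correct at $y\in Y$} if $(z_u)_{u\in\sF}$ is exact at $y$ and
$$y\in z_a\iff y\in\ell(a)\qquad\mbox{for all $a\in\sF\cap\sA$}.$$
This implies $\sF'$-correctness at $y$ for every subalgebra $\sF'\subset\sF$.

Choosing representatives for the values of the witnesses for $h$, we get a countable family $Z_0$ of subsets of $\sC\times Y$ such that for each $\sF$ some $z\in Z_0$ is $\sF$-correct outside a bounded set. We enlarge $Z_0$, keeping it countable, so that it is closed under {\em splicing}: for $z,z'\in Z_0$ and $n\in\w$, the set that agrees with $z$ on $\sC\times Y_n$ and with $z'$ elsewhere is in $Z_0$.

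Write $+$ for symmetric difference, let $\Gamma$ be the group of finite subsets of $\sC\times Y$, and put $Z=Z_0+\Gamma$. This is a union of countably many cosets of $\Gamma$, and it is closed under splicing. Define
$$\begin{aligned}
H(u,y)&=\{z\in Z:y\in z_u\},\\
K(\sF,n)&=\{z\in Z:z\mbox{ is $\sF$-correct at every $y\in Y\setminus Y_n$}\}.
\end{aligned}$$
Let $\IQ$ consist of all nonempty finite intersections of $\Gamma$-translates of these sets, ordered by inclusion. Note that $Z\setminus H(u,y)$ is a translate of $H(u,y)$, and these two conditions form a maximal antichain. For each $q\in\IQ$ fix a finite set $S_q\subset\sC$ such that, for $z\in Z$, membership in $q$ depends only on $z\cap(S_q\times Y)$.

\begin{claim}
The poset $\IQ$ is $\sigma$-centered.
\end{claim}

\begin{proof}
By Lemma~\ref{l:HMP}, there is a countable family $T$ of sets $t\subset\sC\times Y$ with finite sections $t_u$ such that, for all $\gamma\in\Gamma$ and finite $S\subset\sC$, some $t\in T$ agrees with $\gamma$ on $S\times Y$. Then $\IQ$ is covered by the sets
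$$\{q\in\IQ:z+(t\cap(S_q\times Y))\in q\},\qquad z\in Z_0,\ t\in T.$$
If $q_1,\dots,q_k$ lie in one of them and $S=\bigcup_iS_{q_i}$, then $z+(t\cap(S\times Y))$ belongs to $\bigcap_iq_i$. So this intersection is a condition.
\end{proof}

\begin{claim}\label{cl:control}
For any $q\in\IQ$, any finite $L\subset\sC$ and any $m\in\w$, there are a finite subalgebra $\sF\supset L$ and $n\ge m$ such that
\begin{enumerate}
\item every element of $K(\sF,n)$ that agrees on $\sC\times Y_n$ with an element of $q$ belongs to $q$;
\item $q\cap K(\sF,n)\ne\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $q$ as a finite intersection of translates of sets $H(u_i,y_i)$ and $K(\sF_j,n_j)$. Let $\sF$ contain $L$ and all $\sF_j$. Then (1) holds as soon as $n$ exceeds all $n_j$, the set $Y_n$ contains all $y_i$, and $\sC\times Y_n$ contains all the translating sets. Take such an $n\ge m$ so large that $K(\sF,n)\ne\emptyset$. Splice an element of $q$, used on $\sC\times Y_n$, with an element of $K(\sF,n)$, used elsewhere. The result lies in $K(\sF,n)$, and by (1) also in $q$.
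\end{proof}

Let $G\subset\IQ$ be generic and put $z^G=\{(u,y):H(u,y)\in G\}$. By Claim~\ref{cl:control}, for each $\sF$ there is $n$ with $K(\sF,n)\in G$. For $y\notin Y_n$, the elements of $K(\sF,n)$ that agree with $z^G$ on $\sF\times\{y\}$ form a condition in $G$. Since conditions are nonempty, $z^G$ is $\sF$-correct at $y$. Therefore
$$\tilde h:\sC\to\sP(Y)^{V[G]},\qquad\tilde h(u)=[z^G_u],$$
is a homomorphism extending $h$. By Lemmas~\ref{l:pres} and \ref{l:basic}(3), it is $\sigma$-extendable from $\sP(X)^{V[G]}$ to $\sP(Y)^{V[G]}$. It remains to prove that $\tilde h$ is injective and that its inverse is $\sigma$-extendable.

\smallskip
We return to $V$. The group $\Gamma$ acts by translations on $\IQ$, and hence by automorphisms on its Boolean completion. For each $z\in Z$ choose an ultrafilter $U_z$ on the completion that contains all conditions $q$ with $z\in q$. We do this so that
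$$U_{z+\gamma}=\gamma(U_z)\quad\mbox{for all $z\in Z$ and $\gamma\in\Gamma$}.$$
It suffices to choose $U_z$ for one point of each coset and to translate it.

Given $z\in Z$, a finite subalgebra $\sF\subset\sC$, an atom $r$ of $\sF$ and $y\in Y$, let $z^{\sF,r,y}\in Z$ be the set that agrees with $z$ outside $\sF\times\{y\}$ and satisfies
$$(u,y)\in z^{\sF,r,y}\iff r\le u\qquad\mbox{for $u\in\sF$}.$$
Let $\mathcal R$ be a countable family of witnesses $\rho:\sP(Y)^V\to\sC$ for $h^{-1}$. For a $\IQ$-name $\dot e$ of a subset of $Y$ and $\rho\in\mathcal R$ define
$$\begin{aligned}
E(\dot e,z,\sF,r)&=\{y\in Y:\bv{y\in\dot e}\in U_{z^{\sF,r,y}}\},\\
\Theta(\dot e,z,\sF,\rho)&=\bigvee_{r}\Big(r\wedge\rho\big([E(\dot e,z,\sF,r)]\big)\Big)\in\sC,
\end{aligned}$$
where $r$ runs over the atoms of $\sF$. Let $D(\dot e)$ be the set of all values $\Theta(\dot e,z,\sF,\rho)$ as $z$, $\sF$ and $\rho$ vary.

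\begin{claim}\label{cl:count}
The set $D(\dot e)$ is countable.
\end{claim}

\begin{proof}
By the ccc, each $\bv{y\in\dot e}$ is the join of countably many conditions. Let $\sM\subset\sC$ be a countable subalgebra containing $S_q$ for all these conditions $q$ and all $y\in Y$. Every $\gamma\in\Gamma$ disjoint from $\sM\times Y$ fixes these conditions, and so fixes each $\bv{y\in\dot e}$. Hence, if $z,z'\in Z$ lie in one coset and agree on $\sM\times Y$, then
$$\bv{y\in\dot e}\in U_z\iff\bv{y\in\dot e}\in U_{z'}.$$

It follows that $E(\dot e,z,\sF,r)$ is determined by four pieces of data: the coset $z+\Gamma$, the trace $z\cap(\sM\times Y)$, the algebra $\sF\cap\sM$, and the atom of $\sF\cap\sM$ above $r$. There are countably many cosets, and the traces of the members of one coset differ by finite subsets of the countable set $\sM\times Y$. So there are only countably many sets $E=E(\dot e,z,\sF,r)$.

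In the definition of $\Theta$, group together the atoms $r$ that lie below the same atom of $\sF\cap\sM$. They have the same set $E$, and their join belongs to $\sM$. Thus $D(\dot e)$ is contained in the countable algebra generated by $\sM$ and the elements $\rho([E])$, $\rho\in\mathcal R$.
\end{proof}

In $V[G]$, choose for each $e\in\sP(Y)^{V[G]}$ a name $\dot e$ for a representative of $e$.

\begin{claim}\label{cl:inv}
Let $\sE\subset\sP(Y)^{V[G]}$ be a finite subalgebra and let $L\subset\sC$ be a finite set with $\tilde h(L)\subset\sE$. Then there is a homomorphism $\vartheta:\sE\to\sC$ such that $\vartheta(e)\in D(\dot e)$ for all $e\in\sE$ and $\vartheta(\tilde h(u))=u$ for all $u\in L$.
\end{claim}

\begin{proof}
For $u\in L$ put $e_u=\tilde h(u)$. There are $q\in G$ and $m\in\w$ such that, for all $y\notin Y_m$, the condition $q$ forces that
\begin{itemize}
\item[(a)] the family $(\dot e)_{e\in\sE}$ is exact at $y$, and
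\item[(b)] $y\in\dot e_u\iff H(u,y)\in\dot G$ for each $u\in L$.
\end{itemize}
Only finitely many names are involved, so we may continue in $V$. Take $\sF\supset L$ and $n\ge m$ from Claim~\ref{cl:control}, and pick $z\in q\cap K(\sF,n)$. For an atom $r$ of $\sF$, let $r^+$ be the atom of $\sF\cap\sA$ above $r$, and put $E_r(e)=E(\dot e,z,\sF,r)$.

Fix $r$ and $y\in\ell(r^+)\setminus Y_n$. Since $z$ is $\sF$-correct at $y$, the set $\{a\in\sF\cap\sA:y\in\ell(a)\}$ is an ultrafilter on $\sF\cap\sA$. It contains the atom $r^+$, so it equals $\{a\in\sF\cap\sA:r\le a\}$. Hence $z^{\sF,r,y}$ is also $\sF$-correct at $y$. It differs from $z$ only on $\sF\times\{y\}$, so it belongs to $K(\sF,n)$, and by Claim~\ref{cl:control}(1) it belongs to $q$. Thus $q\in U_{z^{\sF,r,y}}$. Now (a) shows that $(E_r(e))_{e\in\sE}$ is exact at $y$, and (b) shows that for $u\in L$
$$y\in E_r(e_u)\iff z^{\sF,r,y}\in H(u,y)\iff r\le u.$$

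Consequently, the map $\sigma_r(e)=[E_r(e)]\wedge h(r^+)$ is a homomorphism of $\sE$ into the relative algebra of $\sP(Y)^V$ below $h(r^+)$. For $u\in L$, the value $\sigma_r(e_u)$ is $h(r^+)$ if $r\le u$, and $0$ otherwise.

Choose $\rho\in\mathcal R$ that is a local extension of $h^{-1}$ on the finite algebra generated by all $[E_r(e)]$ and all $h(r^+)$. Since $\rho(h(r^+))=r^+\ge r$, the map
$$e\mapsto r\wedge\rho(\sigma_r(e))=r\wedge\rho([E_r(e)])$$
is a homomorphism into the relative algebra of $\sC$ below $r$. The atoms $r$ form a partition of unity, so $\vartheta(e)=\Theta(\dot e,z,\sF,\rho)$ defines a homomorphism $\sE\to\sC$. For $u\in L$ we get $\vartheta(e_u)=\bigvee_{r\le u}r=u$.
\end{proof}

Claim~\ref{cl:inv}, applied to two-element sets $L$, shows that $\tilde h$ is injective. By Claim~\ref{cl:count}, we can apply Lemma~\ref{l:HMP} in $V[G]$ to the sets $D(\dot e)$, $e\in\sP(Y)^{V[G]}$. This gives countably many functions $\sP(Y)^{V[G]}\to\sC$, and each homomorphism $\vartheta$ from Claim~\ref{cl:inv} is a restriction of one of them. Taking $L=\tilde h^{-1}(\sE)$, we see that these functions are witnesses for $\tilde h^{-1}$.
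\end{proof}

To apply this to coronas, we must keep the domains inside $\sI(X)$. A dominating real makes this possible.

\begin{lemma}\label{l:round}
Let $X$ be a countable unbounded ultrametric space and let $h$ be an $(X,\w)$-tame isomorphism whose domain is contained in $\sI(X)$. Then some $\sigma$-centered poset adds a dominating real and an $(X,\w)$-tame isomorphism $h'\supset h$ such that, in the extension,
$$\sI(X)^V\subset\operatorname{dom}h'\subset\sI(X)\quad\mbox{and}\quad\sP(\w)^V\subset\operatorname{ran}h'.$$
\end{lemma}

\begin{proof}
We make three successive $\sigma$-centered extensions $V\subset V_1\subset V_2\subset V_3$. By Theorem~\ref{t:ext} and Lemma~\ref{l:basic}(2), in a suitable $V_1$ there is a tame $h_1\supset h$ with domain $\sI(X)^V$.

Let $V_2$ be a Hechler extension of $V_1$. By Lemma~\ref{l:pres}, $h_1$ is tame in $V_2$. Take a strictly increasing $t\in\w^\w\cap V_2$ with $t(0)>0$ that eventually dominates every function from $V$, and put
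$$f(x)=\max\big(\{0\}\cup\{k:t(k)\le\|x\|\}\big).$$
Either $f(x)=0$ or $f(x)<\|x\|$. By the ultrametric inequality, the norm, and hence $f$, is constant on $B(x,f)$. So the balls $B(x,f)$ form a partition $\bar X$ of $X$, which we filter by the norm. Identifying a set of cells with its union, we have $\sP(\bar X)\subset\sI(X)$, because $f$ tends to infinity.

Choose a point in each cell. Sending $A\subset X$ to the set of cells whose chosen points lie in $A$, we get a homomorphism $R:\sP(X)\to\sP(\bar X)$ which is the identity on $\sP(\bar X)$. This definition and the inclusion $\sP(\bar X)\subset\sI(X)$ remain valid in all further extensions.

We check that $\sI(X)^V\subset\sP(\bar X)$. If $A\in V$ is asymptotically isolated, there is $s\in\w^\w\cap V$ such that $A$ splits no ball $B_k(x)$ with $\|x\|\ge s(k)$. For all $x$ outside a bounded set we have $\|x\|\ge t(f(x))\ge s(f(x))$, so $A$ does not split the cell $B(x,f)$.

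It follows that $h_1$ is $(\bar X,\w)$-tame in $V_2$: restrict the witnesses for $h_1$ to $\sP(\bar X)$, and follow the witnesses for $h_1^{-1}$ by $R$. Applying Theorem~\ref{t:ext} to $h_1^{-1}$, we obtain $V_3$ and an $(\bar X,\w)$-tame $h'\supset h_1$ with range $\sP(\w)^{V_2}$. Its domain lies in $\sP(\bar X)\subset\sI(X)$. Finally, $h'$ is $(X,\w)$-tame: precede the witnesses for $h'$ by $R$, and keep the witnesses for its inverse.
\end{proof}

\section{Proof of Theorem~\ref{t:char}}\label{s:pf-char}

The inequality $\achi(p)\le\chi(p)$ is trivial, and Lemma~\ref{l:bounds} gives
$$\mathfrak u\le\dchi(p)\le\achi(p)\le\chi(\check p,\check X)\le\max\{\achi(p),\mathfrak d\}.$$
If $p$ is asymptotically isolated, then $\chi(\check p,\check X)=\achi(p)=\dchi(p)$ by Lemma~\ref{l:iso}. If it is not, then $\chi(\check p,\check X)\ge\mathfrak d$ by Lemma~\ref{l:small}, so $\chi(\check p,\check X)=\max\{\achi(p),\mathfrak d\}$. When $p$ contains a set of finite asymptotic dimension, this maximum equals $\max\{\dchi(p),\mathfrak d\}$ by Lemma~\ref{l:fd}.\qed

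\smallskip
Let us see how Theorem~\ref{t:BCZ} follows. The image of an ultrafilter $\U\in\w^*$ of character $\mathfrak u$ under a sequence in $X$ tending to infinity is an ultrafilter $p\in X^\sharp$ with $\achi(p)=\mathfrak u$. If $X$ has no asymptotically isolated balls, then no ultrafilter is asymptotically isolated, so $\mchi(\check X)=\max\{\mathfrak u,\mathfrak d\}$. Otherwise there are $\e$ and points $x_n$ with $B_n(x_n)\subset B_\e(x_n)$. They tend to infinity because $X$ is unbounded. For this sequence $p$ is asymptotically isolated by Lemma~\ref{l:fun}(4), so $\mchi(\check X)=\mathfrak u$.

\section{Proof of Theorem~\ref{t:force} and Corollary~\ref{c:ind}}\label{s:pf-force}

Let $\mathcal X$ be the set of unbounded metric spaces with underlying set $\w$ whose metric is an integer-valued ultrametric. Its elements are coded by reals. Every unbounded separable metric space of asymptotic dimension zero is coarsely equivalent to a member of $\mathcal X$: pass to a countable dense subset, and then to the ultrametric described after Lemma~\ref{l:known}. By Stone duality, it suffices to make $\sI(X)$ isomorphic to $\sP(\w)=\mathcal P(\w)/\mathrm{fin}$ for all $X\in\mathcal X$.

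We define a finite support iteration of $\sigma$-centered posets of length $\w_1$, with intermediate models $V_\alpha$. Simultaneously we define names for maps $h_\alpha^X\in V_\alpha$, where $\alpha<\w_1$ and $X\in\mathcal X^{V_\alpha}$, so that:
\begin{enumerate}
\item in $V_\alpha$, the map $h^X_\alpha$ is an $(X,\w)$-tame isomorphism whose domain is contained in $\sI(X)$;
\item $h^X_\alpha\subset h^X_\beta$ for $\alpha<\beta$;
\item $\sI(X)^{V_\alpha}\subset\operatorname{dom}h^X_{\alpha+1}$ and $\sP(\w)^{V_\alpha}\subset\operatorname{ran}h^X_{\alpha+1}$.
\end{enumerate}
At the stage where $X$ first appears, we start with the isomorphism between the two-element algebras.

At a limit stage $\delta<\w_1$, for each $X$ that appeared earlier let $h_\delta^X$ be the union of the previous maps $h^X_\alpha$. The model $V_\delta$ is a $\sigma$-centered extension of every $V_\alpha$, $\alpha<\delta$. So these maps are tame in $V_\delta$ by Lemma~\ref{l:pres}, and their union is tame by Lemma~\ref{l:basic}(2).

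To pass from $V_\alpha$ to $V_{\alpha+1}$, let $\IQ_X$ be the poset given by Lemma~\ref{l:round} for $h^X_\alpha$. Also take the Mathias--Prikry poset of a free ultrafilter $\U_\alpha\in V_\alpha$ on $\w$. It is $\sigma$-centered and adds an infinite set $m_\alpha$ almost contained in each member of $\U_\alpha$. We choose $\U_\alpha$ to contain the almost decreasing sequence $(m_\beta)_{\beta<\alpha}$.

Force with the finite support product of this poset and all $\IQ_X$, $X\in\mathcal X^{V_\alpha}$. This product and all its subproducts are $\sigma$-centered. The factor $\IQ_X$ adds a map $h^X_{\alpha+1}\supset h^X_\alpha$ satisfying (3). The map is tame in the extension by $\IQ_X$, and $V_{\alpha+1}$ is a $\sigma$-centered extension of that model. So (1) holds by Lemma~\ref{l:pres}. This completes the construction.

Every real of the final model $V_{\w_1}$ belongs to some $V_\alpha$, $\alpha<\w_1$, and being asymptotically isolated is absolute. Hence for each $X\in\mathcal X^{V_{\w_1}}$ the union of the maps $h_\alpha^X$ is an isomorphism of $\sI(X)$ onto $\sP(\w)$. For the same reason, the dominating reals added along the iteration witness $\mathfrak d=\w_1$. The sets $m_\alpha$, together with the cofinite sets, generate an ultrafilter, so $\mathfrak u=\w_1$. Theorem~\ref{t:force} is proved.\qed

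\begin{proof}[Proof of Corollary~\ref{c:ind}]
Applying Theorem~\ref{t:force} over a model of $\neg$CH, we get a model of $\neg$CH in which both coronas are homeomorphic to $\w^*$.

For the other direction assume OCA, which implies $\neg$CH. Dow and Hart \cite{DH99} proved the following under OCA: if the Stone-\v Cech remainder of a locally compact, $\sigma$-compact, non-compact space is a continuous image of $\w^*$, then the space is the sum of $\w$ and a compact space. Applied to $\w\times\beta\w$, this shows that $\sP(Y)$ does not embed into $\mathcal P(\w)/\mathrm{fin}$, where $Y=\IN\times\IN$ is filtered by the first coordinate.

Bounded subsets of $2^{<\IN}$ are finite, so $\sI(2^{<\IN})$ embeds into $\mathcal P(\w)/\mathrm{fin}$. On the other hand, send each nonzero $x\in\w^{<\IN}$ to $(n,x_n)\in Y$, where $x_n$ is the last nonzero term of $x$. This map is onto and is constant on the ball of radius $2^{n-1}$ around $x$. So taking preimages embeds $\sP(Y)$ into $\sI(\w^{<\IN})$. Hence the two coronas are not homeomorphic.
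\end{proof}

\section{Proof of Theorem~\ref{t:cohen}}\label{s:pf-cohen}

A Boolean algebra $\sB$ has the {\em weak Freese--Nation property} if one can assign countable sets $F(a)\subset\sB$ to its elements so that, whenever $a\le b$, some $e\in F(a)\cap F(b)$ satisfies $a\le e\le b$. By \cite{FKS}, the algebra $\mathcal P(\w)/\mathrm{fin}$ has this property after adding $\aleph_2$ Cohen reals to a model of CH. In that model $\mathfrak d=\w_2$.

\begin{lemma}\label{l:WFN}
Let $X$ be an unbounded ultrametric space without asymptotically isolated balls. If $\sI(X)$ has the weak Freese--Nation property, then $\mathfrak d=\w_1$.
\end{lemma}

\begin{proof}
For each $n\in\w$ there is $r_n>n$ such that $B_{r_n}(x)\ne B_n(x)$ for all $x\in X$. Choose points $x_{n,m}$, $n,m\in\w$, with pairwise distinct norms and $\|x_{n,m}\|>r_n+m$. Pick $y_{n,m}\in B_{r_n}(x_{n,m})\setminus B_n(x_{n,m})$. The norm is constant on $B_{r_n}(x_{n,m})$, so all the balls $B_n(x_{n,m})$ and $B_n(y_{n,m})$ are pairwise disjoint. For $t\in\w^\w$ put
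$$a_t=\Big[\bigcup_{n\in\w}\bigcup_{m\le t(n)}B_n(x_{n,m})\Big],\qquad
b_t=\Big[X\setminus\bigcup_{n\in\w}\bigcup_{m\le t(n)}B_n(y_{n,m})\Big].$$
Each radius is used finitely often, so $a_t,b_t\in\sI(X)$. Moreover, $a_s\le b_t$ for all $s,t\in\w^\w$.

For each $e\in\sI(X)$ fix a representative, and a function $t_e\in\w^\w$ such that the representative does not separate $x_{n,m}$ from $y_{n,m}$ when $m\ge t_e(n)$. Then
\begin{equation}\label{eq:gap}
a_s\le e\le b_t\ \mbox{ implies }\ \min\{s(n),t(n)\}<t_e(n)\mbox{ for almost all $n$}.
\end{equation}

Let $F$ witness the weak Freese--Nation property. Choose functions $s_\beta\in\w^\w$, $\beta<\w_1$, by recursion so that $s_\beta$ eventually dominates $t_e$ for every $e$ in the countable set $M_\beta=\bigcup_{\alpha<\beta}F(b_{s_\alpha})$.

Let $s\in\w^\w$. Since $F(a_s)$ is countable, there is $\beta<\w_1$ with $F(a_s)\cap M_{\beta+1}\subset M_\beta$. Take $e\in F(a_s)\cap F(b_{s_\beta})$ with $a_s\le e\le b_{s_\beta}$. Then $e\in M_\beta$, and by (\ref{eq:gap})
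$$\min\{s(n),s_\beta(n)\}<t_e(n)\le s_\beta(n)$$
for almost all $n$. So $s_\beta$ eventually dominates $s$, and $\mathfrak d=\w_1$.
\end{proof}

Now we work in the Cohen model. The ``only if'' part of Theorem~\ref{t:cohen} is the coarse invariance of the corona. For the converse, let $X$ have bounded geometry and let $\check X$ be homeomorphic to the corona of $C=2^{<\IN}$. By Lemma~\ref{l:known}(3), $X$ has asymptotic dimension zero.

Suppose that $X$ has asymptotically isolated balls. By Lemma~\ref{l:known}(2) and (4), there is an asymptotically isolated set $A\subset C$ such that $\check A$ is homeomorphic to $\w^*$. The algebra $\sI(A)$ is the relative algebra of $\sI(C)$ below $[A]$, so it is isomorphic to $\mathcal P(\w)/\mathrm{fin}$. For each $\delta$, the $\delta$-balls of $A$ and of $C$ coincide at all points of $A$ outside a bounded set. Hence $A$, like $C$, has no asymptotically isolated balls. Lemma~\ref{l:WFN} now gives $\mathfrak d=\w_1$, which is false in this model.

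So $X$ has bounded geometry, has asymptotic dimension zero, and has no asymptotically isolated balls. By a theorem of Banakh and Zarichnyi \cite{BZ}, every such space is coarsely equivalent to $2^{<\IN}$.\qed

\end{document}
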